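\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\ee}{\mathbb E}
\newcommand{\Rev}{\mathrm{Rev}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{The Power and Complexity of Cheap Talk in Bilateral Trade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A seller with private costs talks with a buyer who has private values, and then posts a menu. How much can she gain from the conversation, and can she find the best one?

Tucker-Foltz and Zeckhauser showed that such talk is worthless with one good and can help with several. They asked whether it can even double the seller's profit, and suggested that optimizing it might be PSPACE-hard. We show that with two goods and two seller types, one message can multiply profit by an arbitrarily large factor.

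Our main theorem is that, with $n$ buyer types, the best equilibrium profit is PSPACE-hard to approximate within a factor $n^{1-\varepsilon}$. This is essentially tight, because the best menu without communication is an $n$-approximation. The same construction shows that any single round can be decisive. For every $R$ there is a market where $R$ rounds give the seller almost all the gains from trade, while every equilibrium with fewer rounds gives her almost none. These results allow mixed strategies and any finite number of messages. With pure strategies the problem is NP-complete.
\end{abstract}

\section{Introduction}

A seller who can commit to prices, and to nothing else, still has one instrument beyond her price list: she can talk to the buyer first. Since he does not know her costs, he may tell her things that he would otherwise hide. Tucker-Foltz and Zeckhauser~\cite{TZ} proposed the best equilibrium of such a conversation as the realistic notion of an optimal mechanism for a privately informed seller.

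They proved that talk has no value with one good, and gave examples with several goods in which it raises profit by up to one eighth. Those examples are consistent with a reassuring picture, in which talk is a modest correction to monopoly pricing and a short exchange captures most of its value. We show that this picture fails in general. Talk can account for nearly all of the seller's profit, that profit can require a conversation of any prescribed length, and telling whether talk is nearly worthless or enormously valuable is PSPACE-hard.

\subsection{Outline of Contributions}

Let $\Pi_R$ be the supremum of the seller's equilibrium profit with $R$ rounds of talk, let $\Pi_\infty=\sup_R\Pi_R$, and let $W$ be the first-best gains from trade. With $n$ buyer types, $\Pi_0\le\Pi_\infty\le W\le n\Pi_0$.

Section~\ref{secExamples} illustrates two ideas behind our constructions, Section~\ref{secLit} discusses earlier work, and Section~\ref{secModel} gives the model and basic tools. We then prove the following.
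\begin{itemize}
\item \textbf{Unbounded gains} (Section~\ref{secTwo}). The ratio $\Pi_1/\Pi_0$ is unbounded with two goods and two seller types. It equals $1$ with one good or one seller type. This answers the factor-of-two question of~\cite{TZ} in the smallest possible setting.
\item \textbf{Tight inapproximability} (Section~\ref{secMain}). It is PSPACE-hard to distinguish markets with $\Pi_\infty\ge n^{1-\varepsilon}\Pi_0$ from markets with $\Pi_\infty\le(1+2^{-n})\Pi_0$.
\item \textbf{An all-or-nothing hierarchy of rounds} (Section~\ref{secMain}). For every $R$ and $\varepsilon$, some market has $\Pi_{R-1}\le\varepsilon W$ and $\Pi_R\ge(1-\varepsilon)W$. The earlier separation in this model was \$42.50 against \$45, for one round against two, and covered only pure strategies~\cite{TZ}.
\item \textbf{Pure strategies} (Section~\ref{secPure}). The pure-strategy problem, also left open in~\cite{TZ}, is NP-complete. So PSPACE-hardness requires mixing unless $\mathrm{NP}=\mathrm{PSPACE}$.
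\end{itemize}
Section~\ref{secDiscussion} discusses the scope of these results.

\section{Examples}\label{secExamples}

\subsection{A Rare Seller Type Can Prevent Learning}

Suppose a market contains two equally likely buyer types $r$ and $u$. One seller type has a good worth \$1 to $r$ and \$2 to $u$, and $u$ values nothing else. Can a message change the odds of $r$ against $u$? If so, some message favors $r$ and leads to a price of \$1, while another favors $u$ and leads to a price of \$2. Type $u$ would never send the second one. Hence the odds cannot change, however rare this seller type is.

In a longer conversation she might identify herself and step aside, so that the buyer could speak freely to the other seller types. But she would then prefer to pose as one of them and listen. We call such a seller type a \emph{cage}. The odds can move only if some other good compensates $u$ for the higher price.

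\subsection{The Order of Disclosure Can Matter}

Suppose the buyer knows the outcomes of two fair coins, and each message must obey one of two rules. Either it leaves the odds of the second coin even, or it is sent when the first coin is already known. Revealing both coins then takes two messages. Longer lists of rules can force choices and coin flips to alternate, as in a quantified Boolean formula.

Our main construction enforces such rules through prices. The compensation that opens a valuable cage upsets the incentives of other buyer types. They must be compensated in turn, by seller types who are willing to do so only when the rules are obeyed.

\section{Relation to Previous Literature}\label{secLit}

The theory of cheap talk begins with Crawford and Sobel~\cite{CS}. Forges~\cite{Forges} and Aumann and Hart~\cite{AH} showed that long conversations can achieve more than one message, and Chen, Goltsman, H\"orner and Pavlov~\cite{CGHP} found equilibria of the Crawford--Sobel game whose payoffs increase with their length. Our description of an equilibrium by beliefs and continuation payoffs follows Aumann and Hart and the two-sided extension of Amitai~\cite{Amitai}.

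The closest complexity result is that of Babichenko, Talgam-Cohen, Xu and Zabarnyi~\cite{BTXZ}, who prove that approximating the sender's best one-round equilibrium is NP-hard in general sender-receiver games. A reduction to such games may choose the payoffs freely. In bilateral trade all payoffs come from monopoly pricing, and the seller always weakly prefers more information. Mao, Paes Leme and Wang~\cite{MPW} and Paes Leme, Schneider, Shang and Zheng~\cite{PSSZ} study the role of rounds when disclosure is verifiable or the protocol is committed to. The incentive to lie, which drives our results, is absent there.

For a seller with full commitment, Daskalakis, Papadimitriou and Tzamos~\cite{DPT} and Cai and Zhao~\cite{CZ} show that concealing her information can be very profitable. They relate her problem to multi-item pricing, where Briest, Chawla, Kleinberg and Weinberg~\cite{BCKW} and Hart and Nisan~\cite{HN} found unbounded gaps between simple and optimal mechanisms. From the latter two papers we borrow the use of buyer types on widely separated scales whose values point in different directions. Our set system with small intersections is the polynomial design of Nisan and Wigderson~\cite{NW}. The additional difficulty here is that every price must be optimal after the conversation, and every message must be optimal for its sender.

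Finally, we often use posteriors that leave the seller indifferent among many prices, as do Bergemann, Brooks and Morris~\cite{BBM}. Hidir and Vellodi~\cite{HV} study segmentations generated by a buyer's cheap talk when the seller then offers a single product.

\section{Model and Solution Concept}\label{secModel}

We use the model of~\cite{TZ}. A \emph{market} has finitely many goods, $n$ buyer types with additive nonnegative values, and finitely many seller types with additive nonnegative costs. The two types are independent. We describe priors by positive \emph{masses} that need not sum to one; normalizing changes no ratio of profits. In computational statements, all data are rationals written in binary.

The players alternate for $R$ rounds, sending public messages from a finite set. The buyer speaks last, so he speaks $\lceil R/2\rceil$ times. The seller then posts a menu of priced, possibly fractional, bundles, and the buyer takes one or none. Equilibrium means subgame-perfect Bayes--Nash equilibrium, with mixing allowed. The supremum defining $\Pi_R$ ranges over all finite message sets. When constructing an equilibrium we describe only the messages that are used. Any other message is read as a fixed used one, and a type that has deviated continues with a best response.

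\begin{proposition}\label{proTrivial}
In every market, $\Pi_0\le\Pi_\infty\le W\le n\Pi_0$.
\end{proposition}

\begin{proof}
The first inequality is immediate, and the second holds because the buyer may decline. For the third, each seller type picks the buyer type that contributes most to her expected gains from trade, and offers only his efficient bundle at his value for it.
\end{proof}

Since $\Pi_0$ is computable by linear programming, this gives a polynomial-time $n$-approximation to $\Pi_\infty$.

\subsection{Specialized Markets}

All our markets are \emph{specialized}: seller type $k$ stocks good $k$ at cost zero and has cost $C=V+V^2/\Delta$ for every other good. Here $V$ is the largest value and $\Delta$ is the smallest positive difference between two values. We identify a seller type with her good. For a vector $\mu$ of buyer masses, let $\Rev_k(\mu)$ be the largest revenue from a posted price for good $k$. A type is \emph{present} if its mass is positive. The next lemma lets us reason about prices instead of menus.

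\begin{lemma}\label{lemPrices}
No menu earns type $k$ more than $\Rev_k(\mu)$. If a menu earns this much, there is a random optimal price $P\in[0,\infty]$ such that a buyer with value $v$ for good $k$ obtains surplus at least $\ee(v-P)^+$, with equality if he is present.
\end{lemma}

\begin{proof}
Split each present type according to the option he picks. Let the resulting type $j$ have value $v_j$ for good $k$ and surplus $u_j$, and let him receive $x_j$ of good $k$ and a total quantity $z_j$ of other goods. Put $x'_j=(x_j-Vz_j/\Delta)^+$. If $x'_j>0$, any type $i$ with $v_i>v_j$, present or not, can copy $j$ and obtain
\[
u_i\ge u_j+(v_i-v_j)x_j-Vz_j\ge u_j+(v_i-v_j)x'_j .
\]
Let $P$ have distribution function $X(v)=\max(\{0\}\cup\{x'_j:v_j\le v\})$, with the remaining probability at $\infty$. Chaining the inequality along the jumps of $X$ gives $u_i\ge\int_0^{v_i}X=\ee(v_i-P)^+$ for every type $i$. The profit from $j$ is at most
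\[
v_jx_j+Vz_j-Cz_j-u_j\le v_jX(v_j)-u_j\le \ee[P\cdot\mathbf 1_{P\le v_j}].
\]
Summing over $j$ gives the bound. Equality forces $P$ to be optimal almost surely and $u_j=\ee(v_j-P)^+$ for every present $j$.
\end{proof}

\subsection{The Conversation Tree}

Fix an equilibrium of a specialized market. Its \emph{nodes} are the message histories of positive probability, and its \emph{leaves} are the complete ones. Let $\mu_j(h)$ be the mass of buyer type $j$ times the probability that he sends the buyer's messages in $h$. Define $\nu_k(h)$ likewise for the seller. At a buyer node, $\mu$ is the sum over the children and $\nu$ is unchanged. At a seller node the roles are reversed. We use two consequences of equilibrium throughout.

\textbf{The seller.} A \emph{plan} $\sigma$ from $h$ selects one child at each seller node it reaches and keeps all children at buyer nodes. We write $\sum_\sigma$ for a sum over its leaves, so that $\sum_\sigma\mu=\mu(h)$. Plans start at the root unless we say otherwise, and every leaf belongs to some plan. If $k$ is present at $h$, her continuation payoff is $\max_\sigma\sum_\sigma\Rev_k(\mu)$ over plans from $h$. Every plan along which she remains present attains this maximum.

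\textbf{The buyer.} At a leaf, let $U_j$ be the surplus of type $j$ from the posted menus, summed with weights $\nu_k$. Extend $U_j$ upward by adding at seller nodes and maximizing at buyer nodes. At a buyer node, every child where $j$ is present attains the maximum.

We say that $k$ \emph{feeds} $j$ at a leaf if both are present and $j$ gets positive expected surplus from $k$. By Lemma~\ref{lemPrices}, some optimal price for $k$ is then below $j$'s value. That price is the positive value of another present type.

\subsection{Cages}

A \emph{block} is an ordered set of buyer types with the following property: for each stocked good that some member values, the members' values are nondecreasing in the order and exceed the values of all nonmembers. A \emph{unit} is a single type or a block. A unit is \emph{fed} if its first present member is fed.

Let $u$ be a unit and $r$ a disjoint set of types, with total masses $\mu_u$ and $\mu_r$. A \emph{cage} for $u$ with reference $r$ is a good worth $v>0$ to $r$, worth $v'>v$ to $u$, and worthless to everyone else. Its \emph{ratio} is $\rho=v/(v'-v)$, and its revenue is
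\begin{equation}\label{eqCage}
v(\mu_r+\mu_u)+(v'-v)\,e,\qquad\text{where } e=(\mu_u-\rho\mu_r)^+ .
\end{equation}
The following lemma says that, to bound the excess $e$ everywhere, it is enough to bound it where $u$ is fed. The stakes of the cage play no role.

\begin{lemma}\label{lemCage}
If $u$ has a cage with $e=0$ at the root, then
\[
\max_\sigma\sum\nolimits_\sigma e\;\le\;\max_\sigma\sum\nolimits_\sigma e\cdot\mathbf 1[u\text{ is fed}].
\]
\end{lemma}

\begin{proof}
Call a node \emph{live} if $U_j>0$ for every present member $j$ of $u$. All children of a live buyer node are live. A live seller node has a live child. This is clear if $u$ is absent or is a single type. For a block, the first present member has positive utility at some child, so he is fed at some leaf below it. The price that feeds him is a nonmember's value, so every member can obtain positive surplus at that leaf, and the child is live. Hence from each live node there is a plan whose leaves are all live. At those leaves $u$ is absent or fed.

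Take a plan $\sigma$ along which the cage remains present. By~\eqref{eqCage} it attains the left side. Let $h$ be a node of $\sigma$ that is not live. At every leaf of $\sigma$ below $h$ we have $\mu_u\ge\rho\mu_r$, since otherwise the low price would be uniquely optimal and would give every member a surplus. So $e$ sums to $e(h)$ over these leaves. If the root is not live, the left side is therefore zero.

Otherwise, each first non-live node $h$ of $\sigma$ has as its parent a live seller node with the same $\mu$. Replace the continuation from that parent by a plan with live leaves. By convexity, $e$ sums to at least $e(h)$ over the new leaves. The resulting plan proves the inequality.
\end{proof}

\section{Unbounded Gains With Two Goods}\label{secTwo}

With one good, $\Pi_\infty=\Pi_0$ by~\cite{TZ}. The same holds with one seller type, who can post a menu listing each buyer type's expected equilibrium bundle and payment. In the next case there is no bound at all.

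\begin{theorem}\label{thmTwo}
For every $N\ge2$ there is a market with two goods and two seller types in which $\Pi_1\ge (N/3)\,\Pi_0>0$.
\end{theorem}

As in the showroom example of~\cite{TZ}, the seller has either a red car or a blue car. The buyer sends one of $N$ messages. The red seller answers different messages with disjoint sets of prices, and earns from each message a constant fraction of what she could earn from the whole market. The blue seller matters little for profit, but her prices keep the buyer honest.

\begin{proof}
Let $J=8+4N8^N$. The red seller has mass $J-8$ and the blue seller has mass $N$. We give each message $t\in\{1,\dots,N\}$ a list of red and blue \emph{steps}, each with a size and a price. The red sizes will total $J-8$ and the blue sizes $N$. After message $t$, the seller picks a step of her color with probability proportional to its size and posts its price. A buyer's utility from $t$ is thus the sum, over its steps, of size times $(\text{value}-\text{price})^+$.

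The steps are created in a sequence of events. Event $k$ introduces a buyer type whose red and blue values are $H^k$ times a \emph{direction}, where $H$ is large. Each step of the event is priced at his value for its color, and he sends only the messages that take a step in the event. The \emph{position} of a message is the pair of its total red and blue sizes so far. As $H\to\infty$, this type's utility from a message, divided by $H^k$, tends to the inner product of his direction with its position before the event.

\textbf{First phase.} For $c=1,\dots,J$, and for each message $t$ with $8^t<c$ in increasing order:
\begin{enumerate}[(a)]
\item If $c=8^t+1$, hold an event with direction $(0,1)$ in which messages $t,\dots,N$ take a blue step of size $1$. Message $t$ has now \emph{started}.
\item Hold an event with direction $(1,2\cdot8^t)$ in which message $t$ takes a red step of size $1$.
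\end{enumerate}
In (a), messages $t,\dots,N$ have taken a blue step in every earlier event of this kind, so they are all optimal for the new type. In (b), a started message $s$ has position $(c-8^s,s)$ or $(c-8^s-1,s)$. The concave function $2\cdot8^ts-8^s$ is larger at $s=t$ than at any other integer by more than $1$, so $t$ is the best started message. An unstarted message has the steps of the last started one without the red steps, so it is no better. The phase ends with message $t$ at $(J-8^t,t)$.

\textbf{Second phase.} For $t=2,\dots,N$, suppose that messages $1,\dots,t-1$ are at $(J-8,t-1)$ and give equal utility to all later types. Hold an event with direction $(1,\gamma_t)$ in which they take a blue step of size $1$ and message $t$ takes a red step of size $8^t-8$. Choose $\gamma_t$ to make the new type exactly indifferent between messages $1$ and $t$. This is a linear equation whose solution tends to $8^t-8$. Messages $s>t$ are worse, since $(8^t-8)(s-t)<8^s-8^t$.

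Messages $1,\dots,t$ are now all at $(J-8,t)$. Their utilities therefore differ by constants for the new type and all later types. The constants vanish because he is indifferent, so the induction continues. All messages end at $(J-8,N)$.

\textbf{Masses.} For each message $t$, work backward through its steps. Choose the mass of the corresponding type that sends $t$ so that the step's price earns, from the senders of $t$, exactly $1$ if it is red and $3\cdot8^t$ if it is blue. This mass is $(1+o(1))$ times the target divided by the price, so it is positive. Summing over messages defines the prior.

The only other prices to check after message $t$ are these types' values for the opposite color. The type of a red step has slope at most $2\cdot8^t$, so his blue value earns at most $2\cdot8^t+o(1)$. The type of a blue step has red value zero or slope $\gamma_s$ with $s>t$, so his red value earns at most $3/7+o(1)$. Thus all posted prices are optimal for large $H$, and we have an equilibrium with profit at least $N(J-8)$.

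Without communication, a red price from the first phase earns $1+o(1)$. One from the second phase earns $1+\sum_{s<t}3\cdot8^s/(8^t-8)+o(1)=10/7+o(1)$. Any blue price earns at most $\sum_t3\cdot8^t\le4\cdot8^N$. Hence $\Pi_0\le2(J-8)+4N8^N=3(J-8)$.
\end{proof}

\section{Long Conversations and Inapproximability}\label{secMain}

\begin{theorem}\label{thmHard}
For every $\varepsilon>0$, it is PSPACE-hard to distinguish between the following two kinds of markets with $n$ buyer types:
\begin{enumerate}[(a)]
\item some equilibrium with at most $n$ rounds has profit at least $n^{1-\varepsilon}\Pi_0$;
\item every equilibrium, with any number of rounds, has profit at most $(1+2^{-n})\Pi_0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmRounds}
For every $R\ge1$ and $\varepsilon>0$ there is a market with $W>0$ in which
\[
\Pi_{R-1}\le(1+\varepsilon)\Pi_0\le\varepsilon W\qquad\text{and}\qquad\Pi_R\ge(1-\varepsilon)W .
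\]
\end{theorem}

Both theorems come from one market with two parts. In the \emph{retail} part, the seller gains a great deal if certain buyer types, the \emph{anchors}, separate from one another, and gains almost nothing otherwise. The \emph{lock} has negligible stakes. It lets the anchors separate only if the seller's beliefs can be moved through a puzzle that encodes a quantified Boolean formula. We describe the puzzle, build the market, bound all its equilibria, and finally construct a good one.

\subsection{A Splitting Puzzle}

Let $\Phi$ be a quantified Boolean formula in prenex conjunctive normal form with at least one variable. Deciding whether $\Phi$ is true is PSPACE-complete~\cite{SM}. Create one \emph{stage} for each variable, in the order of quantification, followed by one for each clause. Let $T$ be the number of stages. Each stage has four coordinates, and the \emph{start point} has all $4T$ coordinates equal to $2$.

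The \emph{outcomes} of a stage are $(3,1,2,2)$ and $(1,3,2,2)$. An existential stage also has the outcomes $(2,2,3,1)$ and $(2,2,1,3)$. For a universal variable $x$, the literal $x$ owns the first coordinate of its stage and $\neg x$ owns the second. For an existential variable, $x$ owns the first two and $\neg x$ the last two. An outcome \emph{falsifies} the literal that owns its $3$.

A \emph{box} is a set $\{w\ge0:w\le\kappa\}$ given by a vector of caps $\kappa$. The boxes of stage $t\in\{1,\dots,T+1\}$ are all those obtained as follows.
\begin{itemize}
\item Cap the coordinates of stages after $t$ at $2$, and all others at $3$.
\item If $t>1$, choose an outcome of stage $t-1$ and lower that stage's caps to it.
\item If $t$ is a clause stage, choose a literal of the clause and lower the caps on its coordinates to at most $2$.
\end{itemize}
The boxes of stage $T+1$ are \emph{final}. Number the boxes $1,\dots,B$ in order of stage.

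A \emph{solution} is a finite tree of points rooted at the start point. Each internal point is a convex combination, with positive weights, of its children, and these children lie in a common box. Every leaf lies in a final box. A solution is \emph{standard} if it is a complete binary tree of depth $T$ with equal weights and coordinates in $\{1,2,3\}$, and each point at depth $t-1$ is labeled with a box of stage $t$ containing it and its children.

\begin{lemma}\label{lemPuzzle}
If $\Phi$ is true, there is a standard solution. If there is any solution, then $\Phi$ is true and the solution has depth at least $T$.
\end{lemma}

\begin{proof}
Suppose $\Phi$ is true and fix a winning strategy. At an existential stage, split into the two outcomes that falsify the literal the strategy makes false. At any other stage, split into its two outcomes. Label each point using the preceding outcome and, at clause stages, a true literal. This is a standard solution.

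Now take any solution. Consider a point whose coordinates of stages $t$ and later all equal $2$, and which lies in no box of stage $t$. It lies in no later box either, since each of those caps one of these coordinates at $1$. So it is internal, and by convexity its children lie in a box of an earlier stage. That box caps these coordinates at $2$, so they still equal $2$ in every child.

Every path therefore has a first point $h_t$ in a box of stage $t$, and the coordinates of stages $t$ and later equal $2$ up to and including $h_t$. In particular $h_{t+1}$ comes strictly after $h_t$, which gives the bound on depth.

The points $h_{t+1}$ below a given $h_t$ average to it. In each, the coordinates of stage $t$ are bounded by an outcome. Outcomes sum to $8$, as does $(2,2,2,2)$, so these coordinates equal an outcome. At a universal stage both outcomes must occur. The existential player can thus play by walking down the tree from $h_t$ to some $h_{t+1}$, matching each choice of her opponent. No cap exceeds $3$, so a coordinate that reaches $3$ stays there. At a clause stage, $h_t$ lies in a box that caps some literal of the clause at $2$. That literal was not falsified, so she wins.
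\end{proof}

\subsection{The Market}

Fix an integer $d\ge2$ and a prime $q>d$. Let $N=q^d$, $L=d-1$ and $\delta=d/q$. Number the polynomials of degree less than $d$ over $\mathbb F_q$ by $i=1,\dots,N$, and let $S_i\subseteq\mathbb F_q^2$ be the graph of polynomial $i$. Each $S_i$ has $q$ points, and two of them share at most $d-1$.

To the $4T$ puzzle coordinates add two \emph{private} coordinates for each non-final box, for a total of $D$. Let $\theta=8^{-n}$, where $n$ is the number of buyer types in Table~\ref{tabTypes}. We order the customers by decreasing mass.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|c|c|}
\hline
Name & Types & Mass & Weight $c$\\
\hline
Base & $o$ & $1$ & $1$\\
Anchors & $a_i$, $i\le N$ & $\theta/N$ & $\theta$\\
Watchers & $y_*$ & $\theta^2$ & its mass\\
 & $y_b$, $b\le B$ & $\theta^{B+3-b}$ & its mass\\
Register & $z=(z_0,\dots,z_{D+1})$ & $\theta^{B+3}$ in total & its mass\\
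Customers & $(i,l)$, $i\le N$, $l\le L$ & $\theta^{1+(l-1)N+i}/N$ & its mass\\
\hline
\end{tabular}
\caption{The buyer types.}\label{tabTypes}
\end{table}

The register stores a point of the puzzle. At a node with $\mu_o>0$, define the \emph{state} $w$ by
\[
\mu_{z_j}+\dots+\mu_{z_{D+1}}=10^{-j}\,w_j\,c_z\,\mu_o\qquad(0\le j\le D+1).
\]
Any state with entries in $[1,5]$ corresponds to positive masses. In the prior, $w_0=w_{D+1}=1$, the puzzle coordinates equal $2$, and the private coordinates equal $3$.

A \emph{ladder} with \emph{stake} $s$ on units $(u_0,\dots,u_r)$ of weights $c_0,\dots,c_r$ is a good worth $s/(c_j+\dots+c_r)$ to $u_j$ and nothing to other types. These values are its \emph{rungs}. In all our ladders $c_{j+1}\le\theta c_j$. A type's \emph{normalized} surplus is his surplus times the weight of his unit. Two facts are immediate.
\begin{enumerate}[(L1)]
\item The price at rung $j$ earns $s$ times the $c$-weighted average of $\mu_{u_l}/c_l$ over $l\ge j$.
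\item A price at a lower rung gives $u_j$ normalized surplus between $(1-2\theta)s$ and $s$.
\end{enumerate}
A ladder ending in the register may have \emph{caps} $\kappa_j\in[1,5]$, with $\kappa_0=\kappa_{D+1}=1$. Then $z_0$ stays on the last rung, and the value of $z_j$ is raised to $10^j/\kappa_j$ times that rung. These values increase with $j$. Fact (L1) still holds, and (L2) holds for $z_0$ and the lower units. Moreover:
\begin{enumerate}[(L1)]
\setcounter{enumi}{2}
\item The price at $z_j$'s value earns $s\mu_ow_j/\kappa_j$.
\end{enumerate}

Every seller type has mass $1$. There are two kinds of \textbf{retail goods}.
\begin{itemize}
\item A \emph{point good} for each $p\in\mathbb F_q^2$. Customer $(i,l)$ values it at $1/\sum_{l'\ge l}c_{(i,l')}$ if $p\in S_i$. All other values are zero. We say that its stake is $1$.
\item A \emph{bonus good} for each customer $(i,l)$. It is the ladder $(a_i,(i,l))$ with stake $\beta=d\delta^{L-1}$, except that it uses $\theta/N$ as the anchor's weight.
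\end{itemize}
Let $s_*=\theta^{T+1}$. There are five kinds of \textbf{lock goods}.
\begin{itemize}
\item A \emph{basic cage} for each anchor, each watcher and the register. For unit $u$, it is the ladder $(o,u)$ with stake $\theta s_*$ and no caps.
\item A \emph{gate} for each $a_i$. It is a cage with reference $o$ and ratio $\theta/N$, scaled so that its low price gives $a_i$ normalized surplus $g=s_*/3$.
\item Two \emph{guards} for each non-final box $b$, each owning one of its private coordinates. If $b$ has stage $t$, each is a ladder $(o,y_B,y_{B-1},\dots,y_b,z)$ with stake $\theta^t$. Her caps are those of $b$ on the puzzle coordinates, $1$ on her own coordinate, and $5$ on the other private coordinates.
\item A \emph{closer} $(b,i)$ for each final box $b$ and each $i$. It is the ladder $(o,a_i,y_*,y_b,z)$ with stake $s_*$, the caps of $b$ on the puzzle coordinates, and cap $5$ on the private ones.
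\item A \emph{balancer} for each $j=1,\dots,D+1$. It is worth $\Lambda$ to $z_0,\dots,z_{j-1}$, worth $2\Lambda$ to $z_j,\dots,z_D$, worth $10^{D+1}\Lambda$ to $z_{D+1}$, and worthless to others. Here $\Lambda$ is $2^{T+1}$ times the sum of the largest values of the lock goods of the other four kinds.
\end{itemize}
Finally, multiply all values of lock goods by a common factor so that these goods contribute at most $\theta$ to $W$. No type can be fed by both a lock good and a retail good, so we suppress this factor below. The register is a block. For fixed $d$, the market can be written down in time polynomial in $q$ and the length of $\Phi$.

\subsection{Why Talk Fails Without a Solution}

In this subsection we fix an arbitrary equilibrium. We first show that the basic cages hold.

\begin{lemma}\label{lemPinned}
At every node, $\mu_{a_i}\le\theta\mu_o$ for each anchor, and $\mu_u=c_u\mu_o$ when $u$ is a watcher or the register.
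\end{lemma}

\begin{proof}
For these units let $x_u=\mu_u/c_u$ and $E_u=\max_\sigma\sum_\sigma(x_u-\mu_o)^+$, and let $E=\sum_uE_u$. For a watcher or the register, $\sum_\sigma(x_u-\mu_o)=0$, so $E_u$ also bounds $\sum_\sigma(\mu_o-x_u)^+$.

Suppose $u$ is fed at a leaf. A bonus good cannot feed an anchor, and a balancer cannot feed the first present member of the register. If a gate feeds $u$, then $x_u\le\mu_o$. Otherwise some rung below $u$ is optimal in a lock ladder. By (L1), the weighted average of $x$ over $u$ and the rungs above it is then at most the largest $x$ on a rung below $u$, where $x_o=\mu_o$. Hence
\[
(x_u-\mu_o)^+\le2\sum_{u'\text{ below }u}(x_{u'}-\mu_o)^++\theta\sum_{u'\text{ above }u}(\mu_o-x_{u'})^+ .
\]
Only watchers and the register appear above $u$. Order the units by decreasing weight. Lemma~\ref{lemCage}, applied to the basic cage of $u$, gives $E_u\le2\sum_{u'\text{ before }u}E_{u'}+\theta E$. By induction along the order, $E\le3^n\theta E$, so $E=0$. This proves the claim at leaves, and summing over a plan proves it at every node.
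\end{proof}

Say that the anchors are \emph{still} if $\mu_{a_i}=(\theta/N)\mu_o$ at every leaf, for every $i$.

\begin{lemma}\label{lemStill}
If the anchors are still, the profit is at most $(1+2^{-n})\Pi_0$. Moreover, $\Pi_0\le d^dq^2$.
\end{lemma}

\begin{proof}
For each customer $j$ let $x_j=\mu_j/c_j$ and $E_j=\max_\sigma\sum_\sigma(x_j-\mu_o)^+$. Let $X=\sum_jx_j$, so that $\sum_\sigma X\le n$. A point good priced at $j$'s positive value earns within $\theta X$ of $x_j$. So if a point good feeds $j$, then $x_j\le x_{j'}+2\theta X$ for some earlier customer $j'$. If his bonus good feeds him, then $x_j\le\mu_o$, because the anchors are still. The bonus good is a cage for $j$ with excess $c_j(x_j-\mu_o)^+$. Lemma~\ref{lemCage} gives $E_j\le\sum_{j'<j}E_{j'}+2n\theta$, and so $\sum_jE_j\le2^{n+1}n\theta$.

At each leaf, a retail good of stake $s$ earns at most $s(\mu_o+\sum_j(x_j-\mu_o)^++\theta X)$. Its total is thus at most $s(1+2^{n+1}n\theta+n\theta)$. Without communication it earns between $s$ and $(1+n\theta)s$. The retail stakes sum to
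\[
q^2+NL\beta=\bigl(1+(d-1)d^{d-1}\bigr)q^2\le(d^d-1)q^2,
\]
and the lock earns at most $\theta$. Both claims follow from $\theta=8^{-n}$.
\end{proof}

The next lemma is the heart of the reduction.

\begin{lemma}\label{lemExtract}
If the anchors are not still, the puzzle has a solution whose depth is at most the number of buyer rounds.
\end{lemma}

\begin{proof}
All surpluses and utilities in this proof are normalized. Write $U_*$ and $U_b$ for the utilities of $y_*$ and $y_b$.

\textbf{Step 1: $U_*\ge s_*/8$ at the root.} Suppose $f=\mu_{a_i}-(\theta/N)\mu_o$ is nonzero at some leaf. Let $G(h)=\max_\sigma\sum_\sigma f^+$ over plans from $h$. At the root, $f=0$ and hence $G>0$. By~\eqref{eqCage}, every message that the gate of $a_i$ sends preserves $G$.

We define two buyer strategies $\tau^+$ and $\tau^-$. While the gate is present and all children have $f=0$, both choose a child with $G>0$. This cannot continue to a leaf, since there $G=f^+$. At the first buyer node where some child has $f\ne0$, both signs occur. From then on $\tau^+$ keeps $f>0$ and $\tau^-$ keeps $f<0$. Wherever the gate is absent, $\tau^+$ instead chooses any child where $a_i$ is present.

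Under $\tau^-$, the gate's low price is uniquely optimal at every leaf where she is present, so $a_i$ obtains at least $g$. Under $\tau^+$, type $a_i$ is always present, so $\tau^+$ is optimal for him and also yields at least $g$. None of this comes from the gate, and at most $\theta s_*$ comes from his basic cage. So at least $s_*/4$ comes from closers. By (L2) and Lemma~\ref{lemPrices}, $y_*$ obtains at least half as much by playing $\tau^+$.

\textbf{Step 2: utilities certify boxes.} From now on we ignore nodes with $\mu_o=0$. By Lemma~\ref{lemPinned}, they contain no register mass, and every watcher is present at every remaining node. In particular, the state at a buyer node is a convex combination of its children's states.

Let $Z(h)=\theta s_*\sum_k\nu_k(h)$, summed over the basic cages of the watchers. Any linear combination $\varphi$ of $U_*,U_1,\dots,U_B$ and $Z$ is unchanged by buyer moves and adds over seller moves. Therefore:
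\begin{equation}\label{eqPropagate}
\text{if $\varphi(h)>0$, then some plan from $h$ has $\varphi>0$ at all its nodes.}
\end{equation}

Suppose a guard or closer of box $b$, with stake $s$, feeds a watcher at a leaf. Then one of her rungs is optimal. By (L1) and Lemma~\ref{lemPinned}, it earns at most $s\mu_o$. By (L3), the puzzle coordinates of the state lie in box $b$.

Now consider
\[
\varphi_b=U_b-2\sum_{b'<b}U_{b'}-Z .
\]
A guard of a box $b'<b$ gives $y_{b'}$ at least half of what she gives $y_b$, because $y_{b'}$ is on a higher rung. So at a leaf with $\varphi_b>0$, a guard or closer of box $b$ itself feeds $y_b$, and the state lies in box $b$. By~\eqref{eqPropagate} and convexity, \emph{the state lies in box $b$ at every node with $\varphi_b>0$}.

\textbf{Step 3: extracting the solution.} A closer of box $b$ gives $y_b$ at least half of what she gives $y_*$. So $U_*\le2\sum_bU_b+Z$ at leaves, and by~\eqref{eqPropagate} at all nodes. If every $\varphi_b\le0$ at a node, then $2\sum_{b'\le b}U_{b'}+Z$ at most triples each time $b$ increases, and so $U_*\le3^BZ$.

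At the root, $3^BZ\le3^nn\theta s_*<s_*/8\le U_*$. By~\eqref{eqPropagate}, choose a plan on which $U_*>3^BZ$ throughout. At each of its buyer nodes some $\varphi_b$ is positive. It remains positive at all children, so their states lie in the common box $b$. At each of its leaves $U_*>Z$, so a closer feeds $y_*$ and the state lies in a final box. Contracting the seller's moves leaves a solution.
\end{proof}

\subsection{An Equilibrium From a Solution}

\begin{lemma}\label{lemBuild}
If $\Phi$ is true, then $\Pi_{2T-1}\ge q^{d+1}$.
\end{lemma}

\begin{proof}
Fix a standard solution.

\textbf{Messages.} The buyer's $t$th message moves from the current point of the solution, with label $b$ say, to one of its two children. If $t<T$, the seller then says ``stop'' or ``continue.'' The two guards of $b$ stop, each balancer stops with probability $1/2$, and all other types continue. After ``stop,'' the buyer sends one more informative message, which moves the private coordinates of $b$ from $(3,3)$ to $(1,5)$ or $(5,1)$.

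If the seller never stops, the buyer's $T$th message has three parts. It selects a child, splits the private coordinates of the parent's label in the same way, and names a \emph{pool} $i\in\{1,\dots,N\}$. We call the resulting leaves \emph{main leaves}.

Anchor $a_i$ and the customers $(i,l)$ always name pool $i$. In every other respect, types outside the register randomize uniformly. Register types randomize so as to produce the stated states. This is possible because the states average correctly and masses are linear in the state. Thus $\mu_u=c_u\mu_o$ everywhere for watchers and the register, and also for $a_i$ in pool $i$.

\textbf{The seller's messages.} Call a guard \emph{active} at a leaf if her own coordinate is $1$. The state then satisfies all her caps, so by (L1) and (L3) all her rungs are optimal. If her coordinate is $3$ or $5$, she posts an optimal price, which by (L3) is the value of some $z_j$ with $j\ge1$. When it is $3$, she earns exactly $3\mu_o$ times her stake. Where it is split, she earns at least that on average. Her prescribed messages take her to every place where it is split, so they are optimal.

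No other seller type's revenue at these leaves depends on the private coordinates. Stopping teaches such a type nothing further, so continuing is optimal by convexity. A balancer earns $\Lambda c_z\mu_o$ at every leaf, and both her lowest and highest prices are optimal. She is thus willing to randomize her messages.

It remains to choose among optimal prices so that the buyer's messages are optimal. The base type never obtains a surplus.

\textbf{Customers.} In pool $i$, a point good $p\in S_i$ earns the same at the values of all the customers $(i,l)$. She randomizes so that the price has level at most $l$ with probability $F_l=\delta^{L-l}$, for $1\le l\le L$. The bonus goods of these customers are indifferent and post their low prices. The other retail goods face no demand and post $\infty$.

We have $\beta=dF_1$ and $qF_{l-1}=dF_l$ for $l\ge2$. So customer $(i,l)$ obtains normalized surplus at least $(1-2\theta)dF_l$ in his own pool. In any other pool at most $d-1$ of his points are for sale, and he obtains at most $(d-1)F_l$. The rest of the conversation does not affect him.

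\textbf{Adjusting a ladder.} Suppose a ladder of stake $s$ mixes over its rungs $0,\dots,r$. By (L2), the normalized surpluses on rungs $1,\dots,r$ are $sA(p_0,\dots,p_{r-1})$, where $p_j$ is the probability of rung $j$ and $A$ is entrywise within $2\theta$ of the lower triangular matrix of ones. The inverse of that matrix has $\infty$-norm at most $2$, so $\|A^{-1}\|_\infty\le4$. Since $8n^2\theta<1$, every vector within $2\theta s$ of the uniform mixture's surplus vector, in each entry, is produced by some mixture.

\textbf{Anchors and $y_*$.} At a main leaf with label $b$ and pool $i$, all rungs of closer $(b,i)$ are optimal. She mixes over the first three so that $a_i$ and $y_*$ receive normalized surpluses $s_*/3$ and $2s_*/3$. Every other closer posts her best price among the register's values. This is optimal because no lower rung earns more than the last.

The gate of $a_i$ posts her high price in pool $i$ and her low price in other pools. The anchors' basic cages post their low prices, and the other basic cages post their high prices. All these prices are optimal. Apart from a constant from his basic cage, $a_i$ receives $s_*/3$ in every pool, from either a closer or his gate. Type $y_*$ always receives $2s_*/3$. Both are indifferent among all messages.

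\textbf{The other watchers and $z_0$.} For a non-final box $b$, let $\bar u_b$ be the vector of normalized surpluses of $(y_1,\dots,y_B,z_0)$ when a guard of $b$ mixes uniformly over her rungs. For a final box $b$, let $\bar u_b$ be the vector delivered by the mixture of closer $(b,i)$ above; it does not depend on $i$.

After a move from label $b$ to label $b'$, the active guard of $b$ delivers $\bar u_b-\bar u_{b'}$. She can do so because $\bar u_{b'}$ is supported on her rungs and is at most $\theta$ times her stake. Whatever the buyer says, his surpluses at the stopped leaves and the main leaf telescope to $\bar u_1$. These types are therefore indifferent.

\textbf{The rest of the register.} At each leaf all balancers have a common mass $\nu\ge2^{-T}$. Let balancer $j$ post her lowest price with probability $\pi_j$, and her highest otherwise. Then $z_0$ receives nothing from them, and $z_j$ receives $\nu\Lambda(\pi_1+\dots+\pi_j)$, multiplied by $10^{D+1}-1$ if $j=D+1$. Set
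\[
\pi_1+\dots+\pi_j=j/2-\xi_j,
\]
where $\xi_j$ exactly cancels what $z_j$ receives from other seller types at this leaf. The choice of $\Lambda$ gives $\xi_j\in[0,1/2]$, so each $\pi_j\in[0,1]$. Now $z_j$'s surplus at every leaf is a fixed multiple of $\nu$. These masses sum to $1$ under every buyer strategy, so he is indifferent.

We have an equilibrium. For each pool $i$, each of the $q$ point goods in $S_i$ earns a total of $1$, so the profit is at least $Nq$.
\end{proof}

\subsection{Proofs of the Theorems}

\begin{proof}[Proof of Theorem~\ref{thmHard}]
Fix $d>\max\{1,1/\varepsilon\}$. We have $n=dq^d+O(|\Phi|)$, so we may choose a prime $q=O(|\Phi|)$ large enough that $n\le2dq^d$ and $q^{d-1}/d^d\ge n^{1-\varepsilon}$. If $\Phi$ is true, Lemmas~\ref{lemStill} and~\ref{lemBuild} give (a), since $2T-1\le n$. If $\Phi$ is false, Lemmas~\ref{lemPuzzle} and~\ref{lemExtract} show that the anchors are still in every equilibrium, and Lemma~\ref{lemStill} gives (b).
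\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmRounds}]
Let $T=\lceil R/2\rceil$, and let $\Phi$ have $T$ universal variables and no clauses. Take $d=2$ and $q$ large. Then $\Pi_0\le4q^2$ and $q^3\le W\le q^3+5q^2$. It suffices to show that $R$ rounds yield profit at least $q^3$, and that the anchors are still in every equilibrium with $R-1$ rounds. For $R=2T-1$, this follows from Lemmas~\ref{lemPuzzle}, \ref{lemExtract} and~\ref{lemBuild}.

For $R=2T$, we enlarge the lock so that the seller must speak first. Add a watcher $y'$ of mass and weight $\theta^2$, his basic cage, and $N$ new private coordinates. For each $i$ add a \emph{sentry}, which is a ladder $(o,a_i,y',z)$ of stake $4s_*$. Her caps are $2$ on the puzzle coordinates, $1$ on the $i$th new coordinate, and $5$ on the other private ones. Let $\gamma\in[3s_*,4s_*]$ be the normalized surplus her lowest price gives $a_i$, and raise $g$ to $\gamma+s_*/3$. The quantities $n$, $D$, $\theta$, $\Lambda$ and the scale of the lock now refer to the enlarged market. Lemmas~\ref{lemPinned} and~\ref{lemStill} hold with the same proofs.

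Suppose the anchors are not still in an equilibrium with $2T-1$ rounds. In Step~1 of Lemma~\ref{lemExtract}, the sentry supplies at most $\gamma$, so the closers still supply at least $s_*/4$ and we extract a solution as before. There are only two final boxes, so the closers supply at most $2s_*$, and the sentry must supply at least $s_*$. Hence $U_{y'}-Z>0$ at the root. The root is a buyer node, so this also holds at its children. As in Step~2, their states then satisfy the sentries' caps of $2$ on the puzzle coordinates. By averaging, each child is at the start point. Its subtree is a solution of depth at most $T-1$, contradicting Lemma~\ref{lemPuzzle}.

With $2T$ rounds, the seller opens with ``main'' or ``side.'' Sentries say ``side,'' gates do so with probability $\gamma/g$, balancers do so with probability $1/2$, and the rest say ``main.'' After ``main,'' a gate's low price is worth $(1-\gamma/g)g=s_*/3$ to her anchor, and play follows Lemma~\ref{lemBuild}. After ``side,'' the buyer names a pool $i$ as before. The register sets new coordinate $i$ to $1$ and the other new coordinates to $(3N-1)/(N-1)\le5$. Sentry $i$ posts her lowest price, the other sentries post their best register prices, and the gates act as before. These prices are optimal.

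In the side branch each anchor receives $\gamma$ in every pool. Types $y'$ and $z_0$ receive the same in every pool, and the balancers make the rest of the register indifferent. Other buyer types receive nothing. A sentry earns three times her stake in either branch, and a guard earns three times her stake in the side branch. For every other seller type, the side branch reveals nothing relevant beyond the pool, which the main branch also reveals. Gates and balancers earn the same in both. So all opening messages are optimal, and the profit is again at least $q^3$.
\end{proof}

The construction also separates talk from commitment. Take $d=2$, a false formula and large $q$, so that $\Pi_\infty\le\varepsilon W$. A seller with commitment can ask for a pool, charge the retail prices of Lemma~\ref{lemBuild}, and sell no lock goods. This is individually rational and incentive compatible for both sides, since a seller who misreports must supply a good at cost $C$. It earns at least $(1-\varepsilon)W$.

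\section{Pure Strategies}\label{secPure}

Mixing lets a small market sustain exponentially many conversations. Without it, the tree is small.

\begin{theorem}\label{thmPure}
Deciding whether some pure-strategy equilibrium, with any number of rounds, has profit above a given threshold is NP-complete. It remains NP-hard with three seller types and threshold $\Pi_0$.
\end{theorem}

\begin{proof}
In a pure equilibrium each pair of types reaches one leaf. After deleting moves with a single child, the tree has polynomial size, and we can guess it together with the types present at each node. Linear programming gives each seller type's optimal profit at each leaf. This determines the total profit and whether her messages are optimal.

It remains to find menus. Deleting options that no present type chooses can only discourage deviations, so one option per present type suffices. That these options are incentive compatible, individually rational and optimal for the seller is a set of linear constraints. The buyer's message incentives are also linear, after adding variables that bound his continuation utilities from above. So the problem is in NP.

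For hardness we reduce from \textsc{Partition}~\cite{Karp}. Multiplying the given integers by $4$ and adding two $1$s, we may assume that their sum $S$ is $2$ modulo $4$. We begin with the showroom example of~\cite{TZ}, net of costs. It has a red and a blue seller of equal mass, and four buyer types with values $(10,0)$, $(18,16)$, $(0,10)$ and $(16,18)$. Give each of these mass $S/4$. Add one \emph{item} type per integer, with that integer as his mass and no value for either car. A third seller type has a good worth $1$ to the four original types and $2$ to the items. (The items can be made distinct by their values for a good that nobody stocks.)

The third good is a cage of ratio $1$ for the block of items, and nothing else feeds them. By Lemma~\ref{lemCage}, the item mass is at most the mass of the original types at every leaf. By averaging, the two are equal. So a leaf of a pure equilibrium that omits some type has item mass $S/4$, $S/2$ or $3S/4$, and only $S/2$ is an integer. If there is no partition, the seller learns nothing and earns $\Pi_0$.

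If there is a partition, let the first two original types and half the item mass send one message, and everyone else another. After the first message, red and blue are optimally priced at $10$ and $16$, and after the second at $16$ and $10$. The third good is priced at $2$. Every buyer type is indifferent between the messages. Each car earns $9S$ instead of $8S$, and the third good earns the same as before.
\end{proof}

\section{Discussion}\label{secDiscussion}

\subsection{Scope}

With explicitly listed types, the seller's problem is a linear program both without communication and with full commitment. The intermediate case is much harder than either extreme. Unless $\mathrm P=\mathrm{PSPACE}$, no efficient algorithm improves on the worst-case guarantee of silence by a factor $n^\varepsilon$. Unless $\mathrm{NP}=\mathrm{PSPACE}$, there is also no substitute for the revelation principle that gives near-optimal conversations short, efficiently checkable descriptions.

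These are worst-case statements about exact equilibria. Our markets use exact indifferences and probabilities of very different sizes, and those of Section~\ref{secMain} have many goods. Like~\cite{TZ}, we exclude public randomness and simultaneous messages. The cage lemma uses this, because it needs the seller to be able to choose her branch.

\subsection{Future Directions}

We have not given an upper bound on the complexity of $\Pi_\infty$, and we do not know whether the problem remains PSPACE-hard with a fixed number of goods. It would also be useful to know how much talk can gain when values are independent across goods, and whether long conversations remain necessary when the players tolerate small losses from following them.

\begin{thebibliography}{99}

\bibitem{Amitai} M.~Amitai. Cheap-talk with incomplete information on both sides. Discussion Paper 90, Center for the Study of Rationality, Hebrew University of Jerusalem, 1996.

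\bibitem{AH} R.~J. Aumann and S.~Hart. Long cheap talk. \emph{Econometrica}, 71(6):1619--1660, 2003.

\bibitem{BTXZ} Y.~Babichenko, I.~Talgam-Cohen, H.~Xu, and K.~Zabarnyi. Algorithmic cheap talk. arXiv:2311.09011.

\bibitem{BBM} D.~Bergemann, B.~Brooks, and S.~Morris. The limits of price discrimination. \emph{American Economic Review}, 105(3):921--957, 2015.

\bibitem{BCKW} P.~Briest, S.~Chawla, R.~Kleinberg, and S.~M. Weinberg. Pricing lotteries. \emph{Journal of Economic Theory}, 156, 2015.

\bibitem{CZ} Y.~Cai and M.~Zhao. Simple mechanisms for profit maximization in multi-item auctions. arXiv:1906.09305.

\bibitem{CGHP} Y.~Chen, M.~Goltsman, J.~H\"orner, and G.~Pavlov. Straight talk. Working paper, 2017.

\bibitem{CS} V.~P. Crawford and J.~Sobel. Strategic information transmission. \emph{Econometrica}, 50(6), 1982.

\bibitem{DPT} C.~Daskalakis, C.~Papadimitriou, and C.~Tzamos. Does information revelation improve revenue? In \emph{ACM Conference on Economics and Computation}, 2016.

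\bibitem{Forges} F.~Forges. Equilibria with communication in a job market example. \emph{Quarterly Journal of Economics}, 105(2), 1990.

\bibitem{HN} S.~Hart and N.~Nisan. The menu-size complexity of auctions. In \emph{ACM Conference on Electronic Commerce}, 2013. arXiv:1304.6116.

\bibitem{HV} S.~Hidir and N.~Vellodi. Privacy, personalization, and price discrimination. \emph{Journal of the European Economic Association}, 19(2), 2021.

\bibitem{Karp} R.~M. Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, 1972.

\bibitem{MPW} J.~Mao, R.~Paes~Leme, and K.~Wang. Interactive communication in bilateral trade. arXiv:2106.02150.

\bibitem{NW} N.~Nisan and A.~Wigderson. Hardness vs randomness. \emph{Journal of Computer and System Sciences}, 49(2), 1994.

\bibitem{PSSZ} R.~Paes~Leme, J.~Schneider, H.~Shang, and S.~Zheng. Bayesian conversations. arXiv:2307.08827.

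\bibitem{SM} L.~J. Stockmeyer and A.~R. Meyer. Word problems requiring exponential time. In \emph{ACM Symposium on Theory of Computing}, 1973.

\bibitem{TZ} J.~Tucker-Foltz and R.~Zeckhauser. Cheap talk in bilateral trade. arXiv preprint, June 2026.

\end{thebibliography}

\end{document}
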